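\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\nn}{\underline{n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\thom}{\mathrm{th}}
\newcommand{\spinc}{\ensuremath{\mathrm{spin}^c}}

\begin{document}
\title[Index maps and total mapping cones]{Index maps for manifolds with corners with values in the $K$-theory of total mapping cones}
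\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analytic and topological indices are defined for $\mathrm{spin}^c$-manifolds with corners of any codimension, with coefficients in an arbitrary commuting cube of $C^*$-algebras. They take values in the $K$-theory of the total mapping cone, and are shown to agree already as classes in equivariant $KK$-theory. Both give an isomorphism from a geometric model to the corresponding Kasparov group. Without a group action, and for full bundles on faces of positive dimension, the topological index decides whether boundary conditions of Atiyah-Patodi-Singer type exist and determines the exact set of their indices. Deeley's index theorem for mapping cones is a special case in codimension one.
\end{abstract}
\maketitle

\section{Introduction}
Baum and Douglas \cite{BD} described $K$-homology by cycles $(M,E,f)$. In their framework an index theorem says that two maps defined on such cycles agree, and a change of cycles leads to a new index problem. To a unital $*$-homomorphism $\phi:B_1\to B_2$, Deeley \cite{DeeRZ} attached a group $K_*(X;\phi)$. Its cycles are manifolds with boundary carrying a $B_2$-bundle which comes from a $B_1$-bundle along the boundary. In \cite{Dee} he constructed a topological index with values in the $K$-theory of the mapping cone $C_\phi$. His main theorem \cite[Theorem 4.7]{Dee}, an analogue of the Freed-Melrose theorem \cite{FM}, identifies this index with the image of a higher Atiyah-Patodi-Singer index when $\phi$ is injective on $K$-theory.

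We replace the boundary by corners and $\phi$ by a cube. Let $G$ be a compact Lie group and $W$ a compact $m$-dimensional \spinc{} $G$-manifold with corners, with faces $W_I$ of codimension $|I|$ for $I\subseteq\{1,\dots,n\}$. Let $\B=(B_I)$ be a commuting cube of $G$-$C^*$-algebras, with $B_I$ serving as the coefficient algebra on $W_I$. Its maps need not be unital or injective on $K$-theory. We write $C(W;\B)$ for the algebra of compatible families of functions $W_I\to B_I$, and $C_\B$ for the total mapping cone. We obtain three results.
\begin{enumerate}
\item Neat embeddings define a class $\tau(W)\in KK^G_{m-n}(C(W;\B),C_\B)$. For each finite $G$-CW-complex $X$, these classes give an isomorphism from a geometric model $K^G_*(X;\B)$ to $KK^G_{*-n}(C(X),C_\B)$ (Theorem \ref{isoThm}).
\item The unperturbed Dirac operator on $W$, with cylindrical ends attached, defines a class in $KK^G_{m-n}(C(W;\B),C_\B)$, and this class equals $\tau(W)$ (Theorem \ref{indexThm}). So the isomorphism in (1) is analytic for every $X$.
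\item Let $D_E$ be the Dirac operator twisted by a compatible family $E$ of $B_I$-bundles, and let $r_*:K_m(B_\emptyset)\to K_{m-n}(C_\B)$ be the natural map. If $G$ is trivial, the faces have positive dimension, and the bundles are full over unital algebras, then
\[
\{\ind D_E(A): A\text{ is a taming}\}=r_*^{-1}\big(\ind_{top}(W,E)\big)
\]
(Theorem \ref{APSThm}). Tamings are the version for corners of Atiyah-Patodi-Singer boundary conditions. The inclusion of the left side in the right side needs none of the extra hypotheses.
\end{enumerate}

The closest later work is that of Deeley and Goffeng \cite{DG}. For $n=1$, $G$ trivial and $X$ a point, they removed the injectivity assumption from the construction of an analytic isomorphism. Kubota \cite{Kub} showed that the resulting relative assembly map agrees with that of Chang, Weinberger and Yu \cite{CWY} and is a Kasparov product. See also \cite{Sey} for an approach through cylindrical ends, and \cite{DGM} for Atiyah-Patodi-Singer theory on $KK$-bordisms. These index theories concern a single boundary. For $n=1$, Item (3) can be deduced from \cite{DG} and \cite{LP} once the map of \cite{DG} is identified with the topological index, which we do in Proposition \ref{DGProp}. What we add is arbitrary codimension in all three items, and the equivariant and bivariant form of Items (1) and (2).

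For scalar coefficients there is a substantial index theory on manifolds with corners. Bunke \cite{Bun} introduced tamings and an obstruction theory for them. Monthubert and Nistor \cite{MN} proved a topological index theorem with values in the $K$-theory of a groupoid algebra. A boundary index is the obstruction to Fredholm perturbations after stabilization \cite{NSS,CL}. It has been computed in low codimension \cite{CL}, rationally in all codimensions \cite{CLV}, and for families in codimension at most two \cite{Thi}. Item (3) allows coefficient algebras that change from face to face. It is integral in every codimension, involves no stabilization, and gives all the indices that occur. Our use of the Connes-Thom isomorphism follows \cite{CLM,CLV}.

Items (1) and (2) both rest on a uniqueness principle, Proposition \ref{rigid}: a class which is natural in the cube is determined by its restriction to the interior of $W$. This reduces identities on manifolds with corners to known identities on manifolds without boundary.

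We use equivariant $KK$-theory \cite{Kas}, regular operators on Hilbert modules, and the basic properties of Dirac classes, which are listed in Section \ref{topSec}. No results of higher Atiyah-Patodi-Singer theory enter the proofs of the three theorems.

Our conventions are these. The letters $I,J,L$ denote subsets of $\nn=\{1,\dots,n\}$. All spaces, algebras, maps and geometric data are $G$-equivariant. Locally compact spaces are second countable and Hausdorff, and $X$ is a finite $G$-CW-complex. Coefficient algebras are separable; Remark \ref{nonsep} removes this restriction. Degrees are read modulo two. We write $\otimes$ for the composition product in $KK^G$ and $\times$ for the exterior product. A $*$-homomorphism, or a proper map, $f$ has class $[f]$. The imaginary unit is $\ii$.

\section{The geometric model}
The definitions below extend those of \cite{DeeRZ}, which are the case $n=1$.

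\begin{define}
A \emph{cube} $\B$ consists of $C^*$-algebras $B_I$ and $*$-homomorphisms $\phi_{IJ}:B_J\to B_I$ for $I\subseteq J$, with $\phi_{II}=\mathrm{id}$ and $\phi_{IJ}\phi_{JL}=\phi_{IL}$. A morphism of cubes is a family of $*$-homomorphisms commuting with these maps. A cube is \emph{concentrated} if $B_I=0$ for all $I\ne\emptyset$.
\end{define}

\begin{define}
An \emph{$\langle n\rangle$-space} is a locally compact space $Y$ with closed subsets $\partial_1Y,\dots,\partial_nY$. Put $Y_I=\bigcap_{i\in I}\partial_iY$ (so $Y_\emptyset=Y$), $Y_I^\circ=Y_I\setminus\bigcup_{j\notin I}\partial_jY$ and $Y^\circ=Y^\circ_\emptyset$. Define
\[
C_0(Y;\B)=\Big\{(a_I)\in\bigoplus_IC_0(Y_I,B_I): a_I|_{Y_J}=\phi_{IJ}\circ a_J\text{ for }I\subseteq J\Big\}.
\]
Let $Q=[0,\infty)^n$ with $\partial_iQ=\{q_i=0\}$. The \emph{total mapping cone} is $C_\B=C_0(Q;\B)$.
\end{define}

We omit the subscript $0$ when $Y$ is compact. For $n=1$ a cube is a single map $\phi$, and $C_\B=C_\phi$. For a concentrated cube, $C_0(Y;\B)=C_0(Y^\circ,B_\emptyset)$. The algebra $C_0(Y;\B)$ is covariant in $\B$. It is contravariant, and takes homotopies to homotopies, for based maps of one-point compactifications which preserve each $(\partial_iY)^+$. Extension by zero from an open subset is an example.

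A \emph{down-set} $\Sigma$ is a family of subsets of $\nn$ closed under passing to subsets. It defines the open set $Y[\Sigma]=\bigcup_{I\in\Sigma}Y_I^\circ$. We also put $Y^I=\bigcup_{J\subseteq I}Y_J^\circ$.

\begin{lemma}\label{structure}
\begin{enumerate}
\item $C_0(Y;\B)$ is a $C_0(Y)$-algebra whose fiber at $y\in Y_I^\circ$ is $B_I$.
\item If $L$ is maximal in a down-set $\Sigma$ and $\Sigma'=\Sigma\setminus\{L\}$, there is an extension
\[
0\to C_0(Y[\Sigma'];\B)\to C_0(Y[\Sigma];\B)\to C_0(Y_L^\circ,B_L)\to0
\]
with an equivariant completely positive contractive section.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $\phi_{JI}$ define a $*$-homomorphism $\jmath_I:C_0(Y^I,B_I)\to C_0(Y^I;\B)$. Hence $a\mapsto a_I(y)$ maps onto $B_I$. If $a_I(y)=0$, then every component of $a$ that is defined at $y$ vanishes there. This proves (1), and identifies the kernel of $a\mapsto a_L$ in (2).

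The set $Y_L^\circ$ is closed in $Y^L$, so $C_0(Y^L)\to C_0(Y_L^\circ)$ has a completely positive contractive section. Average it over $G$, tensor with $B_L$, and compose with $\jmath_L$.
\end{proof}

An \emph{$\langle n\rangle$-manifold} is a smooth manifold with corners $W$ with faces $\partial_iW=x_i^{-1}(0)$. Here the \emph{defining functions} $x_i:W\to[0,\infty)$ are smooth, and those which vanish at a given point are the boundary coordinates of a chart at that point. Faces may be empty or disconnected. An embedding is \emph{neat} if defining functions restrict to defining functions. We use freely the existence of compatible collars, and of tubular neighborhoods respecting the faces; see \cite{Lau,AM}.

\begin{define}
A \emph{cycle} $(W,\xi,f)$ consists of a compact \spinc{} $\langle n\rangle$-manifold $W$, a class $\xi\in K_0^G(C(W;\B))$, and a map $f:W\to X$. Its opposite has the opposite \spinc-structure.

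Let $Z$ be a compact \spinc{} $\langle n+1\rangle$-manifold, regarded as an $\langle n\rangle$-space through its first $n$ faces, and let $W=\partial_{n+1}Z$. For $\eta\in K_0^G(C(Z;\B))$ and $g:Z\to X$, the cycle $(W,\eta|_W,g|_W)$ is a \emph{boundary}. Two cycles are \emph{bordant} if the union of one with the opposite of the other is a boundary.
\end{define}

\begin{define}
Let $\nu\to W$ be a \spinc{} vector bundle of even rank with Thom class $\beta_\nu\in K^0_G(\nu)$. Regard $\nu$ as a neighborhood of the north pole section in the sphere bundle $\varpi:S(\nu\oplus\R)\to W$. The \emph{modification} of $(W,\xi,f)$ by $\nu$ is
\[
(S(\nu\oplus\R),\varpi^*(\xi)\cdot\beta_\nu,f\circ\varpi).
\]
Let $\sim$ be the smallest equivalence relation compatible with disjoint unions that contains bordism and modification. The equivalence classes form an abelian group $K_*^G(X;\B)$, graded by the parity of the dimension.
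\end{define}

\section{An index map via the total mapping cone and embeddings}\label{topSec}
A \spinc-manifold $M$ without boundary has a Dirac class $[M]\in KK^G_{\dim M}(C_0(M),\C)$. It is represented by the Dirac operator of any complete metric, and changes sign with the \spinc-structure. We use the following standard facts \cite{CS,Kas,HR,BOOSW}. Below, $V$ always denotes the sum of a complex representation of $G$ and a trivial real one.
\begin{enumerate}
\item[(D1)] Dirac classes restrict to Dirac classes on open subsets, and $[M\times M']=\pm[M]\times[M']$. The class $[V]$ is invertible.
\item[(D2)] If $\nu\to M$ is a \spinc{} vector bundle of even rank, the product of the Thom element in $KK^G(C_0(M),C_0(\nu))$ with $[\nu]$ is $[M]$.
\item[(D3)] If $M=\partial Z$, the image of $[M]$ in $KK^G_*(C_0(Z),\C)$ is zero.
\item[(D4)] If $M$ is closed, cap product with $[M]$ is an isomorphism $K_*^G(C(M)\otimes B)\to KK^G_{*+\dim M}(C(M),B)$ for every $B$.
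\end{enumerate}

\begin{define}
A \emph{natural class} on an $\langle n\rangle$-space $Y$ assigns to every cube an element $t_\B\in KK^G_d(C_0(Y;\B),C_\B)$, such that:
\begin{enumerate}
\item[(N1)] $[\alpha]\otimes t_{\B'}=t_\B\otimes[\alpha]$ for every morphism $\alpha:\B\to\B'$;
\item[(N2)] $t_{\B\otimes C_0(\R)}=t_\B\times1_{C_0(\R)}$;
\item[(N3)] there is $t^\circ\in KK^G_{d+n}(C_0(Y^\circ),\C)$ with $t_\B\otimes([Q^\circ]\times1_{B_\emptyset})=t^\circ\times1_{B_\emptyset}$ for every concentrated $\B$.
\end{enumerate}
We call $t^\circ$ the \emph{interior part} of $t$.
\end{define}

\begin{prop}\label{rigid}
Two natural classes on $Y$ with the same interior part are equal.
\end{prop}
\begin{proof}
Let $t$ be their difference. Since $[Q^\circ]$ is invertible, $t$ vanishes on concentrated cubes. Given $\B$, let $B'_I$ be the total mapping cone of the cube $J\mapsto B_{I\cup J}$. These algebras form a cube $\B'$. Let $\B''$ be the concentrated cube with $B''_\emptyset=B'_\emptyset=C_\B$. The inclusions define morphisms
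\[
\B\otimes C_0(Q^\circ)\xrightarrow{\ \alpha\ }\B'\xleftarrow{\ \gamma\ }\B''.
\]

If $i\in I$, the maps of the cube $J\mapsto B_{I\cup J}$ in the direction $i$ are identities. Then $B'_I$ has $C_0([0,\infty))$ as a tensor factor, so it is equivariantly contractible. The map $C_0(Y;\B'')\to C_0(Y;\B')$ is the inclusion of the ideal $C_0(Y^\circ;\B')$. By Lemma \ref{structure} it is a composite of inclusions of ideals in semisplit extensions with contractible quotients. It is therefore a $KK^G$-equivalence. As $[\gamma]\otimes t_{\B'}=t_{\B''}\otimes[\gamma]=0$, we get $t_{\B'}=0$. Now (N1) and (N2) give
\[
(t_\B\times1_{C_0(Q^\circ)})\otimes[\alpha]=[\alpha]\otimes t_{\B'}=0.
\]
By Bott periodicity, it remains to show that $\alpha:C_\B\otimes C_0(Q^\circ)\to C_{\B'}$ is a homotopy equivalence.

An element of $C_{\B'}$ is a compatible family of functions $Q_I\times Q_J\to B_{I\cup J}$. Thus $C_{\B'}=C_0(Q\times Q;\B)$, where $\partial_i(Q\times Q)=\{q_iq'_i=0\}$, and $\alpha$ is extension by zero from $Q\times Q^\circ$. For $n=1$, the compactification of $Q\times Q$ is a disc and that of its face is the boundary circle. The map inducing $\alpha$ collapses the arc $\{q'=0\}\cup\{\infty\}$ of that circle, so it is a based homotopy equivalence of pairs. For general $n$, the map is the $n$-fold smash power of this one. The smash powers of a homotopy inverse and of the two homotopies preserve each face.
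\end{proof}

The push-forward is defined by the formula of \cite[Section 3]{Dee}. Let $h:W\to W'$ be a neat embedding of \spinc{} $\langle n\rangle$-manifolds of even codimension, with $W$ compact and tubular neighborhood $\nu$. Put
\[
[h!]=(1\times\beta_\nu)\otimes[\iota]\otimes[\theta]\in KK_0^G(C(W;\B),C_0(W';\B)).
\]
Here $\iota:C(W;\B)\otimes C_0(\nu)\to C_0(\nu;\B)$ is multiplication and $\theta$ is extension by zero. Write $h!(\xi)=\xi\otimes[h!]$. The class in a modification is thus the push-forward of $\xi$ along the north pole section. Let $[[\xi]]\in KK^G_0(C(W),C(W;\B))$ be $1_{C(W)}\times\xi$ followed by multiplication.

\begin{define}
Let $W$ be a compact \spinc{} $\langle n\rangle$-manifold of dimension $m$. Choose an embedding $e:W\to V$ with $\dim V\equiv m-n$ modulo two. Then $h=(x_1,\dots,x_n,e):W\to Q\times V$ is neat. Let $\mathcal B_V=\pm1_{C_\B}\times[V]$ be the natural class on $Q\times V$ with interior part $[Q^\circ\times V]$. Define
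\begin{align*}
\tau(W)&=[h!]\otimes\mathcal B_V\in KK^G_{m-n}(C(W;\B),C_\B),\\
\ind_{top}(W,\xi)&=\xi\otimes\tau(W)\in K^G_{m-n}(C_\B),\\
\lambda(W,\xi,f)&=[f]\otimes[[\xi]]\otimes\tau(W)\in KK^G_{m-n}(C(X),C_\B).
\end{align*}
\end{define}

For $n=1$ and trivial $G$, the last two are the maps of \cite{Dee}.

\begin{lemma}\label{tau}
The class $\tau(W)$ is the natural class with interior part $[W^\circ]$, and so is independent of all choices. The map $\lambda$ is a well-defined homomorphism on $K_*^G(X;\B)$.
\end{lemma}
\begin{proof}
Conditions (N1) and (N2) are clear from the formula. On a concentrated cube, $[h!]$ is the usual push-forward of the interiors, tensored with $1_{B_\emptyset}$. So (D1) and (D2) give (N3) with interior part $[W^\circ]$.

Let $h:W\to W'$ be any neat embedding of compact manifolds of even codimension. By the same argument $[h!]\otimes\tau(W')$ is natural with interior part $[W^\circ]$. It equals $\tau(W)$ by Proposition \ref{rigid}. Moreover $[[h!(\xi)]]=[h]\otimes[[\xi]]\otimes[h!]$. Indeed, the two sides are the images of $1_{C(W')}\times\xi\times\beta_\nu$ under the ends of the homotopy
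\[
g\otimes a\otimes b\mapsto\big(v\mapsto g(sv)\,\iota(a\otimes b)(v)\big),\qquad v\in\nu,\ s\in[0,1],
\]
of $*$-homomorphisms into $C(W';\B)$. Hence $\lambda(W',h!(\xi),f')=\lambda(W,\xi,f'h)$ for every $f':W'\to X$. Taking for $h$ the north pole section gives invariance under modification.

Let $W=\partial_{n+1}Z$ and let $\rho:C(Z;\B)\to C(W;\B)$ be restriction. Then $[\rho]\otimes\tau(W)$ is a natural class on $Z$. Its interior part vanishes by (D3), applied to $Z\setminus\bigcup_{i\le n}\partial_iZ$. So the class is zero, and
\[
\lambda(W,\eta|_W,g|_W)=[g]\otimes[[\eta]]\otimes[\rho]\otimes\tau(W)=0.
\]
Additivity, and the change of sign for the opposite cycle, also follow from Proposition \ref{rigid}.
\end{proof}

The next lemma and theorem adapt the arguments of \cite{Jak,BOOSW} to corners.

\begin{lemma}\label{embed}
If $h:W\to W'$ is a neat embedding of compact \spinc{} $\langle n\rangle$-manifolds of even codimension, then $(W,\xi,f'h)\sim(W',h!(\xi),f')$.
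\end{lemma}
\begin{proof}
A cycle with zero $K$-theory class is trivial, since its modifications bound disc bundles. Let
\[
Z=(W'\times[-2,2])\setminus\{(v,s)\in\nu\times\R:|v|^2+s^2<1\},
\]
with last face $(W'\times\{\pm2\})\sqcup S(\nu\oplus\R)$, and map $Z$ to $X$ through $f'$. The open set $\{(v,s)\in Z:|v|<1/2,\ s>0\}$ projects properly onto $\{|v|<1/2\}\cong\nu$. Pull back $\iota_*(\xi\times\beta_\nu)$ to this set and extend by zero. The resulting class restricts to $h!(\xi)$ on $W'\times\{2\}$, to zero on $W'\times\{-2\}$, and to the class of the modification on $S(\nu\oplus\R)$. On the sphere bundle the map to $X$ is homotopic to $f'h\varpi$, and homotopic maps give bordant cycles.
\end{proof}

\begin{theorem}\label{isoThm}
For every cube $\B$ and finite $G$-CW-complex $X$, the map $\lambda:K_*^G(X;\B)\to KK^G_{*-n}(C(X),C_\B)$ is an isomorphism.
\end{theorem}
\begin{proof}
The space $X$ is an equivariant retract of a closed \spinc-manifold $M$ \cite{BOOSW}. Since $\lambda$ is natural in $X$, we may assume $X=M$.

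Give $[0,1]^n$ the faces $\{s_i\in\{0,1\}\}$ and identify $Q$ with $[0,1)^n$. Then $Y=M\times Q\times V$ is open in the compact $\langle n\rangle$-manifold $\overline Y=M\times[0,1]^n\times S(V\oplus\R)$. With $\theta$ denoting extension by zero, define
\[
\Psi_V:K_0^G(C_0(Y;\B))\to K^G_*(M;\B),\qquad\Psi_V(\eta)=(\overline Y,\theta_*\eta,\mathrm{pr}_M).
\]
We have $C_0(Y;\B)=C(M)\otimes C_\B\otimes C_0(V)$. For a suitable sign, $[\theta]\otimes\tau(\overline Y)$ and $\pm[M]\times1_{C_\B}\times[V]$ are natural classes on $Y$ with the same interior part $[Y^\circ]$. They are therefore equal. By (D1) and (D4), $\lambda\Psi_V$ is an isomorphism onto $KK^G_{\dim M+\dim V}(C(M),C_\B)$. So $\lambda$ is onto.

Suppose $\lambda(W,\xi,f)=0$. After a homotopy, $f$ is smooth. For suitable $V$, the map $h=(f,x_1,\dots,x_n,e):W\to Y$ is a neat embedding of even codimension. By Lemma \ref{embed}, $(W,\xi,f)\sim\Psi_V(h!(\xi))$. Since $\lambda\Psi_V$ is injective, $h!(\xi)=0$, and the cycle is trivial.
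\end{proof}

\section{An index map via cylindrical ends}\label{anaSec}
The group $\Lambda=\R^n$ acts on $Q$ by $t\cdot q=(e^{t_i}q_i)_i$, with the sets $Q_I^\circ$ as orbits. Put
\[
T_\B=C_\B\rtimes\Lambda,\qquad T[\Sigma]=C_0(Q[\Sigma];\B)\rtimes\Lambda.
\]
Each $T[\Sigma]$ is an ideal in $T_\B$. We will show that the Dirac operator on $W$ is a Kasparov cycle over $T_\B$. The construction is a version with coefficients of Monthubert's groupoid description of the $b$-calculus \cite{Mon}.

\subsection{The Dirac operator as a Kasparov cycle}
We need two general lemmas. The first is a form of the theory of generalized fixed point algebras \cite{Lan,Rie}. Let $C$ be a $G\times\Lambda$-algebra and $\cH$ an equivariant Hilbert $C$-module with a nondegenerate covariant representation of $C_0(\Lambda)$. Write $u$ for the coordinate on $\Lambda$. As in the definition of the assembly map \cite{BCH}, let $\cH^\Lambda$ be the Hilbert $C\rtimes\Lambda$-module obtained by completing $C_c(\Lambda)\cH$ in the inner product $t\mapsto\langle\xi,t\eta\rangle$. It is isomorphic to the range, in $\cH\rtimes\Lambda$, of a rank one projection of $C_0(\Lambda)\rtimes\Lambda$. So its formation commutes with change of coefficients along equivariant maps from $C$ to multiplier algebras.

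Let $\cM$ be the $C^*$-algebra of $\Lambda$-invariant $\Xi\in\cL(\cH)$ for which $\zeta\mapsto e^{\ii\zeta\cdot u}\Xi e^{-\ii\zeta\cdot u}$ is norm continuous. Let $\cR$ consist of the $\Xi\in\cM$ such that $g\Xi$ and $\Xi g$ are compact for all $g\in C_0(\Lambda)$.

\begin{lemma}\label{fixed}
There is a natural injection $\cL(\cH^\Lambda)\to\cL(\cH)$. Its image contains $\cM$, and it maps $\cK(\cH^\Lambda)$ onto $\cR$.
\end{lemma}
\begin{proof}
The regular representation of $C\rtimes\Lambda$ on $L^2(\Lambda,C)$ is faithful. The map $\xi\otimes h\mapsto\int((-t)\xi)h(t)\,dt$ is a unitary from $\cH^\Lambda\otimes_{C\rtimes\Lambda}L^2(\Lambda,C)$ to $\cH$. This gives the injection. It sends the rank one operator defined by $\xi,\eta\in C_c(\Lambda)\cH$ to $\int t(\theta_{\xi,\eta})\,dt$, which lies in $\cR$.

Let $\Xi\in\cM$. Integrate $e^{\ii\zeta\cdot u}\Xi e^{-\ii\zeta\cdot u}$ against an approximate identity of $L^1(\R^n)$ whose Fourier transforms have compact support. This approximates $\Xi$ in norm by elements of $\cM$ with finite propagation in $u$, and these lie in $\cR$ if $\Xi$ does. So assume that $\Xi$ has finite propagation. Then $\Xi$ and $\Xi^*$ preserve $C_c(\Lambda)\cH$, and the unitary above shows that they extend to mutually adjoint operators on $\cH^\Lambda$.

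Suppose also that $\Xi\in\cR$. Choose $g\in C_c(\Lambda)$ with integral one, and a real $g'\in C_c(\Lambda)$ with $g\Xi=g'g\Xi g'$. The positive map $k\mapsto\int t(g'kg')\,dt$ has norm at most $\int g'^2$. It sends finite rank operators, and hence compact operators, into the image of $\cK(\cH^\Lambda)$. It sends $g\Xi$ to $\Xi$.
\end{proof}

\begin{lemma}\label{restrict}
Let $(\cE,F)$ be a Kasparov $(A,T)$-cycle with $F$ self-adjoint and $G$-invariant. Let $\cE'$ be a closed graded submodule preserved by $A$, $G$ and $F$. Suppose that the operators $[F,a]$, $a(F^2-1)$ and their adjoints have range in $\cE'$. Then $(\cE',F)$ is a cycle with the same class.
\end{lemma}
\begin{proof}
If $k$ is compact and $k,k^*$ have range in $\cE'$, then $kk^*$ and $k^*k$ lie in the hereditary subalgebra $\cK(\cE')$ of $\cK(\cE)$. Hence so does $k$. It follows that $\{\xi\in C([0,1],\cE):\xi(0)\in\cE'\}$, with the operator $F$, is a homotopy between the two cycles.
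\end{proof}

Now let $W$ be a compact \spinc{} $\langle n\rangle$-manifold of dimension $m$. Choose the defining functions and compatible collars so that
\[
U_I:=\{x_i<1\text{ for all }i\in I\}\cong W_I\times[0,1)^I.
\]
Here the $x_i$ with $i\in I$ are the coordinates on the second factor, and the other $x_j$ are pulled back from $W_I$. Put $r_i=-\log x_i$. Choose a metric on $W^\circ$ which on each $U_I$ has the form $g_I+\sum_{i\in I}dr_i^2$, with $g_I$ a metric on $W_I^\circ$. This amounts to attaching cylindrical ends, and all the $W_I^\circ$ are complete.

Let $S$ be the graded $\C\ell_m$-linear spinor bundle, with a Clifford connection pulled back from $W_I$ over each $U_I$. We suppress the right action of $\C\ell_m$, which accounts for the degree $m$ of the classes below. Clifford multiplication is denoted by $c$, and $c_i=c(dr_i)$.

Consider
\[
\widetilde W=W\times\Lambda,\qquad\pi:\widetilde W\to Q,\qquad\pi(w,u)=(e^{u_i}x_i(w))_i.
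\]
The map $\pi$ is equivariant for translation in $u$, and $\partial_i\widetilde W=\pi^{-1}(\partial_iQ)$. The map $(w,u)\mapsto(w,u_I)$ identifies the fiber over any point of $Q_I^\circ$ with $N_I=W_I^\circ\times\R^I$. We give $N_I$ the product metric, the bundle $S$ with $c(du_i)=c_i$ for $i\in I$, and the associated Dirac operator.

These operators form a locally constant family. Indeed, the sets $W_J^\circ\times[0,1)^J\times\Lambda$ cover $\widetilde W$, and
\begin{equation}\label{chart}
(y,x_J,u)\mapsto\big(y,u_J,\pi(y,x_J,u)\big)
\end{equation}
is a diffeomorphism from such a set onto an open subset of $N_J\times Q^J$. On the fiber over $q\in Q_I^\circ$, where $I\subseteq J$, it is given by the translations $u_i=r_i+\log q_i$ for $i\in J\setminus I$. So in this chart all the fiberwise data are those of $N_J$.

Let $\cF$ be the Hilbert $C_0(Q)$-module obtained by completing $C_c^\infty(\widetilde W;S)$ in the fiberwise $L^2$ inner product. Let $\cD$ be the closure of the fiberwise Dirac operator. By completeness, $(\cD\pm\ii)C_c^\infty(\widetilde W;S)$ has dense image in every fiber. By a partition of unity on $Q$ it is dense in $\cF$. Thus $\cD$ is self-adjoint and regular. The Rellich lemma in the charts \eqref{chart} shows that its resolvent is locally compact. Put $b(s)=s(1+s^2)^{-1/2}$ and $F=b(\cD)$. Then $(\cF,F)$ is a Kasparov $(C_0(\widetilde W),C_0(Q))$-cycle.

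Let $\cF_\B=\cF\otimes_{C_0(Q)}C_\B$. Multiplication gives a map
\begin{equation}\label{pullback}
C_0(\widetilde W)\otimes_{C_0(Q)}C_\B\to C_0(\widetilde W;\B)=C(W;\B)\otimes C_0(\Lambda).
\end{equation}
By Lemma \ref{structure} it is an isomorphism on each fiber over $\widetilde W$, hence an isomorphism. So $(\cF_\B,F\otimes1)$ is a Kasparov $(C(W;\B)\otimes C_0(\Lambda),C_\B)$-cycle. We keep the notation $F$ and $\cD$ on $\cF_\B$, and put $\cE_\B=\cF_\B^\Lambda$.

For a self-adjoint regular operator $P$ and a bounded self-adjoint $\Xi$, we will use the usual formula
\begin{equation}\label{integral}
b(P+\Xi)-b(P)=-\frac1\pi\sum_\pm\int_0^\infty(P\pm\ii\mu)^{-1}\,\Xi\,(P+\Xi\pm\ii\mu)^{-1}\,ds,
\end{equation}
where $\mu=(1+s^2)^{1/2}$. The integral converges in norm, and the right side has norm at most $\|\Xi\|$.

\begin{prop}
The pair $(\cE_\B,F)$ is a Kasparov cycle. It defines a class $[D_W]\in KK^G_m(C(W;\B),T_\B)$.
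\end{prop}
\begin{proof}
We have $e^{\ii\zeta\cdot u}\cD e^{-\ii\zeta\cdot u}=\cD-\ii c(\zeta\cdot du)$. The fiberwise differential $du$ is bounded, because $du_j=dr_j$ on $N_I$ for $j\notin I$. So $F\in\cM$ by \eqref{integral}. Each $a\in C(W;\B)$ is $\Lambda$-invariant and commutes with $u$, so $a\in\cM$. For $g\in C_0(\Lambda)$, the operators $ga(F^2-1)$ and $g[F,a]=[F,ga]-[F,g]a$ are compact on $\cF_\B$. For the last term, use \eqref{pullback} and the compactness of $[F,g]$ on $\cF$. The same holds with $g$ on the right. Thus $a(F^2-1)$ and $[F,a]$ lie in $\cR$, and Lemma \ref{fixed} applies.
\end{proof}

The fiber of $\cF_\B$ at $q\in Q_I^\circ$ is $L^2(N_I;S)\otimes B_I$. An element $\Xi\in\cM$ induces an operator $\Xi_I$ on it. By invariance, $\Xi_I$ is independent of $q$ and commutes with translations in $u_I$.

\begin{lemma}\label{strata}
Let $\Sigma$ be a down-set and $\Xi\in\cM$.
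\begin{enumerate}
\item If $\Xi_I$ is invertible for all $I\notin\Sigma$, then $\Xi$ is invertible on $\cE_\B/\cE_\B T[\Sigma]$.
\item Let $L$ be maximal in $\Sigma$ and $\Sigma'=\Sigma\setminus\{L\}$. Then $T[\Sigma]/T[\Sigma']$ is Morita equivalent to $C_0(\R^L,B_L)$. The module $\cE_\B T[\Sigma]/\cE_\B T[\Sigma']$ corresponds to $C_0(\R^L,L^2(W_L^\circ;S)\otimes B_L)$, on which $\Xi$ acts as the Fourier transform of $\Xi_L$ in $u_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Lemma \ref{fixed} to the restriction of $\cF_\B$ to the closed set $Q\setminus Q[\Sigma]$. It shows that the adjointable operators on the quotient module are represented faithfully on the sum of the fibers with $I\notin\Sigma$.

(2) The algebra is $C_0(Q_L^\circ,B_L)\rtimes\Lambda$, and the module is $\cH^\Lambda$ for
\[
\cH=C_0(Q_L^\circ)\otimes L^2(\R^L)\otimes\big(L^2(W_L^\circ;S)\otimes B_L\big).
\]
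The group $\R^{\nn\setminus L}$ acts simply transitively on $Q_L^\circ$, and $\R^L$ translates the second factor. Elementary tensors with compact supports span a dense subspace of $\cH^\Lambda$, and their inner products are computed factor by factor. The first factor completes to the imprimitivity bimodule between $\C$ and $C_0(Q_L^\circ)\rtimes\R^{\nn\setminus L}$. The second completes to $C^*(\R^L)\cong C_0(\R^L)$. Finally, $\Xi$ acts on $\cH$ as $1\otimes\Xi_L$.
\end{proof}

\subsection{The analytic index map}
For a $G\times\Lambda$-algebra $C$ there is an invertible Connes-Thom class $\thom_C\in KK_n^G(C\rtimes\Lambda,C)$ \cite{Con,FS,Kas2}. It is natural in $C$ and compatible with tensoring by algebras on which $\Lambda$ acts trivially. Up to Morita equivalence, its inverse is the descent along $\Lambda$ of the invertible Dirac class in $KK_n^{G\times\Lambda}(C_0(\Lambda)\otimes C,C)$. The product $\thom_{C_0(Q^\circ)}\otimes[Q^\circ]$ comes from a generator of $KK(C_0(Q^\circ)\rtimes\Lambda,\C)\cong\Z$. We fix the overall sign of $\thom$ so that this generator is the Morita equivalence.

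\begin{define}
The \emph{analytic class} of $W$ is $[D_W]\otimes\thom_{C_\B}$. Using it in place of $\tau(W)$ in the definitions of $\ind_{top}$ and $\lambda$, we obtain maps $\ind_{ana}$ and $\lambda_{ana}$ on cycles.
\end{define}

\begin{theorem}\label{indexThm}
For every cube $\B$ and compact \spinc{} $\langle n\rangle$-manifold $W$ of dimension $m$,
\[
[D_W]\otimes\thom_{C_\B}=\tau(W)\quad\text{in }KK^G_{m-n}(C(W;\B),C_\B).
\]
Consequently $\ind_{ana}=\ind_{top}$, and $\lambda_{ana}=\lambda$ is an isomorphism from $K_*^G(X;\B)$ to $KK^G_{*-n}(C(X),C_\B)$ for every finite $G$-CW-complex $X$.
\end{theorem}
\begin{proof}
By Proposition \ref{rigid} and Lemma \ref{tau}, it suffices to show that the analytic class is natural with interior part $[W^\circ]$.

Let $\alpha:\B\to\B'$ be a morphism. By \eqref{pullback}, the module
\[
\cF_\B\otimes_\alpha C_{\B'}=\cF\otimes_{C_0(Q)}\overline{\alpha(C_\B)C_{\B'}}
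\]
is the closed span of $\alpha(C(W;\B))\cF_{\B'}$. Hence $\cE_\B\otimes_\alpha T_{\B'}$ is a closed submodule of $\cE_{\B'}$ which is preserved by $F$ and contains $\alpha(C(W;\B))\cE_{\B'}$. Lemma \ref{restrict} gives $[D_W]\otimes[\alpha]=[\alpha]\otimes[D_W]$. With the naturality of $\thom$, this proves (N1). Condition (N2) holds because $\cE_{\B\otimes C_0(\R)}=\cE_\B\otimes C_0(\R)$.

Let $\B$ be concentrated. Then $T_\B=T[\{\emptyset\}]$, and by our normalization $\thom_{C_\B}\otimes([Q^\circ]\times1)$ is the Morita equivalence from $T_\B$ to $B_\emptyset$. By Lemma \ref{strata}(2) with $L=\emptyset$, it takes $(\cE_\B,F)$ to the module $L^2(W^\circ;S)\otimes B_\emptyset$ with the bounded transform of the Dirac operator of $W^\circ$. This cycle represents $[W^\circ]\times1_{B_\emptyset}$, which proves (N3). The last assertion follows from Theorem \ref{isoThm}.
\end{proof}

\section{An index map via boundary conditions}
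We keep the notation of Section \ref{anaSec} and relate the analytic class to Fredholm indices over $B_\emptyset$.

\subsection{Tamings and their indices}
\begin{define}
A \emph{$\B$-bundle} $E$ on $W$ consists of an invariant projection $p\in M_k(C(W;\B))$ with smooth components, and Hermitian connections $\nabla_I$ on the $B_I$-bundles $E_I=p_IB_I^k$ over $W_I$. Here $\C^k$ is a unitary representation of $G$. For $I\subseteq J$, we require that on $W_I\cap U_J$ the pair $(p_I,\nabla_I)$ is obtained from $(p_J,\nabla_J)$ by pulling back and applying $\phi_{IJ}$. We put $\ind_{top}(W,E)=\ind_{top}(W,[p])$.
\end{define}

Every projection over $C(W;\B)$ is homotopic to one of this form, by smoothing and collapsing the collars. For a unital cube, any family of $B_I$-bundles with connections that is coherently of product form near the faces arises in this way after shrinking the collars. To see this, patch local embeddings into trivial bundles with a partition of unity. In particular this covers the bundle data of \cite{Dee}.

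Let $D_I$ be the twisted Dirac operator on $H_I=L^2(W_I^\circ;S\otimes E_I)$. Fix a smooth, compactly supported $\chi:[0,1)\to[0,1]$ equal to one near zero, and put $\chi_J=\prod_{j\in J}\chi(x_j)$. The next definition adapts Bunke's boundary tamings \cite{Bun} to a cube.

\begin{define}
A \emph{perturbation} is a family $A=(A_J)$ of invariant, odd, self-adjoint operators $A_J\in\cK(H_J)$ such that $A_J$ anticommutes with $c_j$ for $j\in J$. Put
\[
D_I(A)=D_I+\sum_{J\supseteq I}\chi_{J\setminus I}\,(\phi_{IJ})_*(A_J).
\]
The term indexed by $J$ acts along the slices $W_J^\circ$ of the end $W_I^\circ\cap U_J$. For a down-set $\Sigma$, we call $A$ \emph{$\Sigma$-tame} if $D_I(A)$ is invertible for all $I\notin\Sigma$. A \emph{taming} is a perturbation with $D_I(A)$ invertible for all $I\ne\emptyset$. We write $D_E(A)=D_\emptyset(A)$.
\end{define}

For $n=1$, a taming makes the boundary operator invertible over the boundary algebra. The index of $D_E(A)$ is then the higher Atiyah-Patodi-Singer index used in \cite[Section 4]{Dee}.

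We have $H_I\cong H_I'\hat\otimes\C\ell_{|I|}$, where $H'_I$ is formed with the spinor bundle of $W_I^\circ$ and the $c_i$, $i\in I$, act on the second factor. Odd operators anticommuting with these $c_i$ correspond to odd operators on $H_I'$. In this way $D_I(A)$ is a bounded perturbation of the twisted Dirac operator of $W_I^\circ$. If it is Fredholm, meaning that $b(D_I(A))$ is invertible modulo compact operators, its index is taken in $K^G_{m-|I|}(B_I)$. The \emph{spectral flow} of a norm continuous path of bounded Fredholm operators over $B$ with invertible ends is its index over $C_0((0,1),B)$. For unbounded operators we first apply $b$.

\begin{lemma}\label{assemble}
For each perturbation $A$ there is an odd self-adjoint operator $F(A)\in pM_k(\cM)p$, norm continuous in $A$, with
\[
F(A)_I=b\Big(D_I(A)+\sum_{i\in I}c_i\partial_{u_i}\Big).
\]
On $p\cE_\B^k$ the operator $F(A)^2-1$ is compact, and the index of $F(A)$ is $[p]\otimes[D_W]$.
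\end{lemma}
\begin{proof}
We first construct $\widetilde A_J\in pM_k(\cM)p$ whose fiber at $I$ is $\chi_{J\setminus I}(\phi_{IJ})_*(A_J)\otimes1$ if $I\subseteq J$, and zero otherwise. Such an operator has norm at most $\|A_J\|$. By density we may therefore assume that $A_J=hA'h$, with $A'$ compact and $h\in C_c(W_J^\circ)$ real. Multiplication by $h\chi_J^{1/2}$, followed by the chart \eqref{chart}, is an adjointable map
\[
\kappa:p\cF_\B^k\to\big(H_J\otimes L^2(\R^J)\big)\otimes_{B_J}C_0(Q^J;\B).
\]
Here $B_J$ acts on the last factor through the maps $\phi_{IJ}$. The operator $\widetilde A_J=\kappa^*(A'\otimes1)\kappa$ has the required fibers, and so is $\Lambda$-invariant. It commutes with $u_j$ for $j\in J$, while $u_j=r_j+\log q_j$ for $j\notin J$. Conjugating it by $e^{\ii\zeta\cdot u}$ thus amounts to conjugating $A_J$ by $\exp(\ii\sum_{j\notin J}\zeta_jr_j)$. This is norm continuous in $\zeta$ because $A_J$ is compact.

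Write $\nabla_I=p_Id+\omega_I$ and put $P=p\cD p+c(\omega)+\sum_J\widetilde A_J$ on $p\cF_\B^k$. The operators $c(\omega)$ and $[\cD,p]=c(dp)$ are bounded, $\Lambda$-invariant, and commute with $u$. Hence
\[
P\oplus(1-p)\cD(1-p)=\cD+\Xi
\]
with $\Xi\in M_k(\cM)$ self-adjoint. So $P$ is self-adjoint and regular, and $F(A)=b(P)$ has the stated fibers. The resolvents of $\cD+\Xi$ lie in $M_k(\cM)$, and $p(\cD\pm\ii\mu)^{-1}$ lies in the ideal $M_k(\cR)$. By \eqref{integral}, $F(A)-pFp$ lies in $M_k(\cR)$ and depends continuously on $A$. Finally, $(p\cE_\B^k,pFp)$ represents $[p]\otimes[D_W]$.
\end{proof}

We use the following refinement of the index. Let $F_0$ be an invariant odd self-adjoint operator on a Hilbert $T$-module $\cE$, with $F_0^2-1$ compact. Suppose that $F_0$ is invertible on $\cE/\cE\cI$ for an ideal $\cI\subseteq T$. Choose a smooth odd function $f$ equal to $\pm1$ outside a sufficiently small neighborhood of zero. Then $f(F_0)^2-1$ is compact and vanishes on $\cE/\cE\cI$, so it lies in $\cK(\cE\cI)$. Thus $F_0$ is Fredholm on $\cE\cI$ and has an index in $K_m^G(\cI)$. By Lemma \ref{restrict}, applied to $f(F_0)$, these indices are compatible with enlarging the ideal.

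Since $D_I(A)$ anticommutes with the $c_i$, $i\in I$, we have
\[
\Big(D_I(A)+\sum_{i\in I}c_i\partial_{u_i}\Big)^2=D_I(A)^2-\sum_{i\in I}\partial_{u_i}^2.
\]
So if $A$ is $\Sigma$-tame, $F(A)_I$ is invertible for $I\notin\Sigma$. By Lemma \ref{strata}(1), $F(A)$ then has a refined index
\[
\ind_\Sigma(A)\in K_m^G(T[\Sigma]).
\]
The operators $D_I(A)$ with $I\notin\Sigma$ do not involve the $A_J$ with $J\in\Sigma$. A linear homotopy shows that $\ind_\Sigma(A)$ is independent of these $A_J$.

\begin{lemma}\label{face}
Let $A$ be $\Sigma$-tame, $L$ maximal in $\Sigma$, and $\Sigma'=\Sigma\setminus\{L\}$. Then $D_L(A)$ is Fredholm. Under Morita equivalence and Bott periodicity, its index corresponds to the image of $\ind_\Sigma(A)$ in $K_m^G(T[\Sigma]/T[\Sigma'])$.

Likewise, let $A^s$ be a path in which only $A_L$ varies and whose ends are $\Sigma'$-tame. Then the spectral flow of $D_L(A^s)$ corresponds to that of $F(A^s)$ over $T[\Sigma]/T[\Sigma']$.
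\end{lemma}
\begin{proof}
By Lemma \ref{strata}(2), the Fredholm operator induced by $F(A)$ on the subquotient is the family
\[
\R^L\ni\zeta\mapsto b\Big(D_L(A)+\ii\sum_{j\in L}\zeta_jc_j\Big)
\]
on $C_0(\R^L,H_L)$. Evaluation at $\zeta=0$ shows that $D_L(A)$ is Fredholm. With respect to $H_L=H_L'\hat\otimes\C\ell_{|L|}$, this family is the exterior product of $D_L(A)$ with the Bott element of $\R^L$. The same argument applies with the parameter $s$.
\end{proof}

\subsection{The set of indices}
For closed manifolds, the next lemma is a form of the existence theorem for spectral sections \cite{MP,LP,Wahl}. We need it when the resolvent is not compact, so we give a proof. In this lemma $G$ is trivial.

\begin{lemma}\label{trivialize}
Let $B$ be unital and $M$ a complete \spinc-manifold of dimension $d\ge1$. Let $D$ be a bounded odd self-adjoint perturbation of the Dirac operator on $M$ twisted by a $B$-bundle which has a full fiber at some point. Suppose that $D$ is Fredholm with index zero. Then there is an odd self-adjoint compact $A^0$ with $D+A^0$ invertible, and with the following property. For each $\sigma\in K_d(C_0((0,1),B))$ there is an odd self-adjoint compact $A^1$ such that $D+A^1$ is invertible and the linear path from $D+A^0$ to $D+A^1$ has spectral flow $\sigma$.
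\end{lemma}
\begin{proof}
Remove the Clifford action by Morita equivalence. Then $D$ acts on a module $H$ which is graded if $d$ is even and ungraded if $d$ is odd. In this proof, $F=b(D)$. We use Mingo's theorem \cite{Min}: every element of $K_0(B)$ is the index of a Fredholm operator on $\ell^2(B)$, and one of index zero has an invertible compact perturbation.

\emph{Step 1: there are adjointable isometries $V_\pm:\ell^2(B)\to H$ with $(F\mp1)V_\pm$ compact.} Trivialize the bundle over a small ball on which it is full. Choose $e_1,\dots,e_l$ in the fiber with $\sum\langle e_a,e_a\rangle=1$. Shrinking the ball, choose a real function $\varphi$ with $|d\varphi|=1$ and a unit spinor field $\psi$ with $\ii c(d\varphi)\psi=\psi$; if necessary, replace $\varphi$ by $-\varphi$. Let $g_{ja}$, for $j\ge1$ and $1\le a\le l$, be smooth functions of $L^2$ norm one with disjoint compact supports in the ball. For real numbers $\mu_j$ put
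\[
s_j=e^{\ii\mu_j\varphi}\sum_ag_{ja}\,\psi\otimes e_a.
\]
The $s_j$ are orthonormal, so they define an isometry $\ell^2(B)\to H$. It is adjointable, being a finite sum of Hilbert space operators tensored with the $e_a$. We have $\|(D-\mu_j)s_j\|\le C_j$ with $C_j$ independent of $\mu_j$. Therefore
\[
\|(F\mp1)s_j\|\le(C_j+1)\sup_{s\in\R}\frac{|b(s)\mp1|}{|s-\mu_j+\ii|}.
\]
The supremum tends to zero as $\mu_j\to\pm\infty$. Choosing $\mu_j$ so that the right side is at most $2^{-j}$ gives $V_\pm$.

By Kasparov's stabilization theorem, $H\cong\ell^2(B)$. For even $d$, the same construction with $\mu_j=0$ and $\psi$ of either degree shows that $H^+\cong H^-\cong\ell^2(B)$.

\emph{Step 2: the assertion of the lemma holds with $F$ in place of $D$.} Let $d$ be even. By Mingo's theorem, $F^+$ has an invertible compact perturbation $F_0^+$. For an invertible $v\in1+\cK(H^-)$ put $F_1^+=vF_0^+$. The linear path is $(1+s(v-1))F_0^+$. Its index is, up to sign, the suspension of $[v]\in K_1(B)$. So every $\sigma$ occurs.

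Let $d$ be odd. Let $e$ be the positive spectral projection of the image of $F$ in $\cL(H)/\cK(H)$. In $K_0$ of this algebra $[1]=0$, and $[e]=0$ because the index vanishes. By Step 1, both $e$ and $1-e$ dominate projections equivalent to $1$, so they are full and properly infinite. Two such projections with the same $K_0$-class are equivalent \cite{Cun}. Thus there are isometries $w_+,w_-$ in the quotient algebra with ranges $e$ and $1-e$. The row $(w_+,w_-):H\oplus H\to H$ is unitary modulo compact operators. By Mingo's theorem we can multiply $w_+$ on the right by a unitary to make its index zero, and then lift it to a unitary. Hence $e$ lifts to a projection $\Pi$ whose range and kernel are both isomorphic to $\ell^2(B)$.

Let $h$ be a positive invertible operator with $h-|F|$ compact. For each projection $\Pi'$ lifting $e$, the operator
\[
F_{\Pi'}=\Pi'h\Pi'-(1-\Pi')h(1-\Pi')
\]
is an invertible compact perturbation of $F$. Take $F_0=F_\Pi$ and $F_1=F_{\Pi+p_1-p_2}$, where $p_1\le1-\Pi$ and $p_2\le\Pi$ are compact projections. Deforming $h$ linearly to $1$ turns the linear path into $2\Pi-1+2s(p_1-p_2)$. Its spectral flow is the Bott image of $[p_1]-[p_2]\in K_0(B)$. Again every $\sigma$ occurs.

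\emph{Step 3: passage to $D$.} Put $R=(1+D^2)^{-1/4}$. For bounded self-adjoint $A$, we claim that $D+A$ is invertible if and only if $F+RAR$ is. The operator $U=F+\ii R^2$ is a unitary commuting with $R$. With $\Xi_1=(A-\ii)R$ and $\Xi_2=RU^{-1}$, we have
\[
(D+A)R^2=(1+\Xi_1\Xi_2)U,\qquad F+RAR=U(1+\Xi_2\Xi_1).
\]
Since $R^2$ maps $H$ bijectively onto the domain of $D$, the claim follows.

As $R$ has dense range, $R\cK(H)R$ is dense in $\cK(H)$. After a small change, which does not affect spectral flow, we may assume $F_j=F+RA^jR$ for $j=0,1$, with $A^j$ compact and self-adjoint (and odd if $d$ is even). Then $D+A^j$ is invertible. Let $A^s$ be the linear path and $R_{s,t}=(1+(D+tA^s)^2)^{-1/4}$. By \eqref{integral},
\[
b(D+tA^s)+(1-t)R_{s,t}A^sR_{s,t},\qquad s,t\in[0,1],
\]
is a norm continuous family of compact perturbations of $F$. It is invertible for $s=0,1$, by the claim applied to $D+tA^s$. So the linear path from $F_0$ to $F_1$ and the path $b(D+A^s)$ have the same spectral flow.
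\end{proof}

Define
\[
r_*:K^G_m(B_\emptyset)\cong K^G_{m-n}(C_0(Q^\circ,B_\emptyset))\to K^G_{m-n}(C_\B).
\]
The isomorphism is inverse to the product with $[Q^\circ]$, and the second map is induced by inclusion.

\begin{theorem}\label{APSThm}
Let $E$ be a $\B$-bundle on a compact \spinc{} $\langle n\rangle$-manifold $W$.
\begin{enumerate}
\item For every taming $A$, the operator $D_E(A)$ is Fredholm and
\[
r_*(\ind D_E(A))=\ind_{top}(W,E).
\]
\item Let $G$ be trivial. Suppose that, for each $I\ne\emptyset$, the algebra $B_I$ is unital, $W_I$ has positive dimension, and some fiber of $E_I$ is full. Then every $y\in K_m(B_\emptyset)$ with $r_*(y)=\ind_{top}(W,E)$ is the index of $D_E(A)$ for some taming $A$. In particular, a taming exists if and only if $\ind_{top}(W,E)$ lies in the image of $r_*$.
\end{enumerate}
\end{theorem}
\begin{proof}
Identify $K_m^G(B_\emptyset)$ with $K_m^G(T[\{\emptyset\}])$ by Morita equivalence. By the naturality and normalization of $\thom$, the map $r_*$ is the map to $K^G_m(T_\B)$ induced by inclusion, followed by the isomorphism $\thom_{C_\B}$. By Theorem \ref{indexThm}, the equation $r_*(y)=\ind_{top}(W,E)$ therefore says that $y$ maps to $[p]\otimes[D_W]$ in $K_m^G(T_\B)$.

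(1) By Lemma \ref{face} with $L=\emptyset$, the operator $D_E(A)$ is Fredholm with index $\ind_{\{\emptyset\}}(A)$. This maps to $[p]\otimes[D_W]$ by Lemma \ref{assemble}.

(2) For a nonempty down-set $\Sigma$, let $y_\Sigma$ be the image of $y$ in $K_m(T[\Sigma])$. We construct a $\Sigma$-tame $A$ with $\ind_\Sigma(A)=y_\Sigma$, removing one maximal element from $\Sigma$ at a time until $\Sigma=\{\emptyset\}$. When $\Sigma$ contains all subsets of $\nn$, the perturbation $A=0$ works, by the first paragraph and Lemma \ref{assemble}.

Suppose $A$ has been found for $\Sigma$. Let $L\ne\emptyset$ be maximal in $\Sigma$, and put $\Sigma'=\Sigma\setminus\{L\}$. The class $y_\Sigma$ comes from $T[\Sigma']$, so $\ind D_L(A)=0$ by Lemma \ref{face}. By Lemma \ref{trivialize} we can change $A_L$ to obtain a $\Sigma'$-tame perturbation $A^0$. We still have $\ind_\Sigma(A^0)=y_\Sigma$. So the error
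\[
\varepsilon=y_{\Sigma'}-\ind_{\Sigma'}(A^0)
\]
maps to zero in $K_m(T[\Sigma])$. We remove it by a second change of $A_L$.

Consider the ideal
\[
\cI=\{f\in C([0,1],T[\Sigma]):f(0),f(1)\in T[\Sigma']\}
\]
of $C([0,1],T_\B)$, and the extension
\[
0\to C([0,1],T[\Sigma'])\to\cI\xrightarrow{\ \rho\ }C_0\big((0,1),T[\Sigma]/T[\Sigma']\big)\to0.
\]
The kernel of $\mathrm{ev}_0$ on $\cI$ is the mapping cone of $T[\Sigma']\to T[\Sigma]$. Its exact sequence gives $z_0\in K_m(\cI)$ with $\mathrm{ev}_{0*}z_0=0$ and $\mathrm{ev}_{1*}z_0=\varepsilon$.

By Lemmas \ref{trivialize} and \ref{face}, there is a $\Sigma'$-tame $A^1$, differing from $A^0$ only at $L$, such that along the linear path $A^s$ the spectral flow of $F(A^s)$ over $T[\Sigma]/T[\Sigma']$ is $\rho_*z_0$. The family $F(A^s)$ on $C([0,1],p\cE_\B^k)$ is invertible modulo $\cI$. Its refined index $z\in K_m(\cI)$ satisfies
\[
\rho_*z=\rho_*z_0,\qquad\mathrm{ev}_{j*}z=\ind_{\Sigma'}(A^j)\quad(j=0,1).
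\]
Thus $z-z_0$ comes from $C([0,1],T[\Sigma'])$, where the two evaluations agree on $K$-theory. Hence $\ind_{\Sigma'}(A^1)=\ind_{\Sigma'}(A^0)+\varepsilon=y_{\Sigma'}$, which completes the induction.
\end{proof}

For $n=1$ and trivial $G$, part (1) contains the equality of indices in \cite[Theorem 4.7]{Dee}. Some hypothesis is needed in part (2). If $W$ is closed, all tamings give the same index, although $r_*$ need not be injective.

We now compare with the isomorphism $\Phi_{\rm cone}:K_*(pt;\phi)\to K_{*+1}(C_\phi)$ of \cite[Theorem 1]{DG}, where $\phi:B_1\to B_2$ is unital. It is built from higher Atiyah-Patodi-Singer indices and Cayley transforms of boundary operators, and may be computed with any choice of trivializing operators. By that theorem, it takes a closed cycle to $r_*$ of its index. Also, its composite with $\delta:K_{*+1}(C_\phi)\to K_{*+1}(B_1)$ is the index of the boundary cycle. We match the conventions for Bott periodicity so that the map $r$ of \cite{DG} is our $r_*$.

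\begin{prop}\label{DGProp}
For every unital $\phi$ we have $\Phi_{\rm cone}=\ind_{top}=\ind_{ana}$.
\end{prop}
\begin{proof}
Trivializing operators push forward along unital morphisms $\phi\to\phi'$, and indices and Cayley transforms commute with this. So $\Theta_\phi=\Phi_{\rm cone}\circ\ind_{top}^{-1}$ is an automorphism of $K_*(C_\phi)$ which is natural in $\phi$. By the proof of \cite[Theorem 3.10]{Dee}, $\delta\circ\ind_{top}$ is also the index of the boundary cycle. Hence $\delta\Theta_\phi=\epsilon\delta$, where the sign $\epsilon$ allows for orientation conventions and depends only on the degree.

Let $B_1'=\{(a,f)\in B_1\oplus C([0,1],B_2):f(0)=\phi(a)\}$, and define $\phi':B_1'\to B_2$ by $\phi'(a,f)=f(1)$. Let $\phi'':C_\phi^+\to\C$ be the augmentation of the unitization. There are evident unital morphisms $\phi\to\phi'\leftarrow\phi''$. Both induce isomorphisms on the $K$-theory of mapping cones: the first is a homotopy equivalence on each algebra, and $\phi'$ and $\phi''$ are surjections with the same kernel. Since $\phi''$ splits, its map $\delta$ is injective. So $\Theta_{\phi''}=\epsilon$, and by naturality $\Theta_\phi=\epsilon$.

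Finally, $\Theta_\phi r_*=r_*$. For $\C\to C(S^1\times S^1)$, the image of $r_*$ has elements of infinite order in both degrees. Hence $\epsilon=1$.
\end{proof}

\begin{remark}
For $n\ge2$, injectivity on $K$-theory does not guarantee a taming. Take the square formed by the unital inclusions of $\C$ in $M_k$ and $M_l$, and of these in $M_k\otimes M_l$. Then $C_\B$ is the tensor product of the mapping cones of $\C\to M_k$ and $\C\to M_l$. By the K\"unneth formula, $K_0(C_\B)\cong K_1(C_\B)\cong\Z/\gcd(k,l)$.

Suppose $m\ge3$ and $E$ is nonzero on the corner. If $m$ is even, $r_*$ is reduction modulo $\gcd(k,l)$. So tamings exist, and their indices fill exactly the residue class $\ind_{top}(W,E)$. If $m$ is odd, $r_*=0$, and a taming exists precisely when $\ind_{top}(W,E)=0$. By Theorem \ref{isoThm}, nonzero indices occur in odd dimensions whenever $\gcd(k,l)>1$. This obstruction is invisible rationally.
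\end{remark}

\begin{remark}\label{nonsep}
An arbitrary cube is the directed union of its separable invariant subcubes. The functors $K^G_*(C(W;\cdot))$ and $\B\mapsto KK^G_*(C(X),C_\B)$ commute with this union. Every cycle, bundle and perturbation is defined over some separable subcube. By naturality, the maps $\lambda$ and $\lambda_{ana}$ extend to all cubes and remain equal, and Theorems \ref{isoThm} and \ref{APSThm} and Proposition \ref{DGProp} remain true. This includes the inclusion of $\C$ in a $\mathrm{II}_1$-factor, which gives the $\R/\Z$-valued index of \cite{DeeRZ}.
\end{remark}

\end{document}
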